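# Exact Economics Mapping to the Log-Periodic Scaling of Stock Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the discrete renormalization group equation for markets approaching a crash from a competitive model of demand, supply and stocks with rational expectations. The model contains no hierarchy, no critical date and no oscillating input. We prove that, outside one curve of initial states, every equilibrium passes through a geometric cascade of stock-outs, during which the market index follows a log-periodic power law. The exponent $\alpha$ and the log-frequency $\omega$ depend on two elasticities only. Every pair with $0<\alpha<1$ and $6\le\omega\le9(1+\alpha)$ occurs, while quadratic adjustment costs force $3<\omega<6$.

## I. Introduction

Market indices before large crashes have been fitted by power laws with log-periodic oscillations, and these fits have been interpreted through the renormalization group (RG) [1–3]. Canessa [4] sought to express the RG exponents through the demand, supply and stocks of a commodity. His mapping matches expansion terms with a kink solution that is analytic at the critical time. It therefore gives only $\alpha=1$, and the oscillations must be imported from the RG formula and fitted.

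Other theories leave part of this gap open. The rational bubble model of Johansen, Ledoit and Sornette postulates a log-periodic crash hazard rate, motivated by hierarchies of traders [5,6]. The Ide–Sornette equation generates oscillations dynamically, but for a finite critical price they are transient and only approximately log-periodic [7]. Seyrich and Sornette derive the power law of the hazard rate from percolation, but not its oscillations [8]. General criteria for log-periodic blow-up are also known, given a suitable periodic orbit [9].

In this paper we derive both the power law and the oscillations, for every $0<\alpha<1$, from an economic equilibrium. The closest mathematical precedent is the example of Robbins and Milyutin [10], in which an optimal path touches a third-order state constraint at a geometric sequence of times (see also [11]). It corresponds to the case $\alpha=b=1$ below, whose scaling ratio is not new. That problem is convex, and its self-similarity follows from uniqueness of the minimizer. For $\alpha<1$ the problem is singular and non-convex. We treat all its equilibria by showing that the RG map between stock-outs is a contraction.

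## II. Discrete Renormalization Group Scaling

Let $I(t)$ be the logarithm of the index, $x=t_c-t$ the time to the critical point, and $F(x)=I(t_c)-I(t)$. For the linear flow $x\mapsto\lambda x$, the singular part of the RG equation of [1,3] reads

$$F(x)=\lambda^{-\alpha}F(\lambda x).\tag{1}$$

Its solutions are $x^\alpha$ times a function of $\log x$ with period $\log\lambda$. The first harmonic gives the usual fitting formula

$$I(t)\approx A_1+A_2x^\alpha\,[1+A_3\cos(\omega\log x+\phi)],\qquad \omega=2\pi/\log\lambda .\tag{2}$$

The non-linear extension used in [3,4] reduces to (2) as $x\to0$. A finite critical price with accelerating growth requires $0<\alpha<1$ [6]. Nothing in (1) determines $\alpha$ or $\lambda$.

## III. Non-linear Economics Model

As in [4], the level of stocks obeys $S'=Q-D$, where $Q$ is supply and $D$ is demand. We impose $S\ge0$. The flows are measured from a common baseline and are not constrained in sign.

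Producers have unit cost $p^*$ and take the price path $p(t)$ as given. Changing their investment $Q'$ is costly, as in [12]. The cost per unit time is $q_o^{-1/b}K(Q'')$, where $K(u)=\frac{b}{b+1}|u|^{1+1/b}$ and $b>0$. Up to a constant, their revenue net of unit costs is

$$\int_0^\infty(p-p^*)Q\,dt=\int_0^\infty vQ''\,dt,\qquad v(t)=\int_t^\infty(s-t)\,(p(s)-p^*)\,ds .$$

Profit maximization gives $Q''=q_o\Phi(v)$, with $\Phi(v)=|v|^b\operatorname{sgn}v$. Thus $b$ is the elasticity of the investment response. Users value a unit at $p^*$ and adjust in the same way, so $D''=d_o\Phi(v)$ with $d_o\le0$. With $\beta_o=q_o-d_o>0$,

$$S'''=\beta_o\Phi(v),\qquad v''=p-p^*.\tag{3}$$

Liquidity shocks arrive at a Poisson rate $h(S)$, and each costs the holders of stocks one unit of money per unit held. We take $h$ positive and $C^1$ for $S>0$, with $h(0)=0$ because there are then no holders. We allow thin markets to be more fragile:

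$$h(S)\sim h_oS^{-\theta},\qquad Sh'(S)/h(S)\to-\theta\qquad(S\to0^+).\tag{4}$$

Risk-neutral competitive storage [13] requires

$$dp=h(S)\,dt-dM,\qquad dM\ge0,\qquad S\,dM=0 .\tag{5}$$

The price covers the expected carrying cost while stocks are held, and it can fall only when they run out.

The index is a dividend-free asset that loses a fraction $\kappa$ of its value at the first shock. Until then, the no-arbitrage condition of [5] gives

$$I'=\kappa h(S).\tag{6}$$

Rescaling $S$, $p$ and $I$, we set $\beta_o=h_o=1$. An *equilibrium* is a solution of (3) and (5) on $t\ge0$ for which $S$, $v$, $p$ are bounded and $h(S)$ is locally integrable. The *initial state* is $(S,S',S'')(0)$, with $S(0)>0$.

## IV. The Mapping

For $b>0$ and $0\le\theta<1/(3+2b)$, define

$$\alpha=\frac{1-(3+2b)\theta}{1+b\theta}\in(0,1],\qquad \sigma=3+b(2+\alpha)=\frac{3+3b}{1+b\theta}.\tag{7}$$

Then $\theta\sigma=1-\alpha$ and $b\theta<1/2$.

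**Theorem.** *There are a number $\lambda>1$ and a positive continuous function $P$ of period $\log\lambda$, depending only on $(\alpha,b)$, with the following properties.*

*(a) Every initial state has an equilibrium. Every equilibrium comes to rest at $S=0$, $p=p^*$ at a finite time $t_c$, and $I(t_c)$ is finite.*

*(b) Unless the initial state lies on one exceptional curve, the stock-outs before $t_c$ form an infinite sequence $t_n=t_c-x_n$, and $p$ jumps down at $t_2,t_3,\dots$. As $n\to\infty$,*

$$\frac{x_n}{x_{n+1}}\to\lambda,\qquad F(x)=\kappa x^\alpha\Big[P\Big(\log\frac{x}{x_n}\Big)+o(1)\Big]\quad(x_{n+1}\le x\le x_n).\tag{8}$$

*(c) If $h=S^{-\theta}$, then (8) holds without error from the first stock-out on. Both $F$ and $p^*-p$ satisfy (1) exactly for $\lambda x<x_1$. For $\alpha<1$ the least period of $P$ is $\log\lambda$. For $\alpha=1$, $P$ is constant and only the commodity price oscillates.*

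*(d) For each $\alpha$, the log-frequency $\omega=2\pi/\log\lambda$ takes every value in $[6,\,9(1+\alpha)]$ as $b$ ranges over $(1,\infty)$. For $b=1$ we have $3<\omega<6$, and more precisely*

$$\frac{2(1+\alpha)}{19+5\alpha}(5\lambda+6)^2<\lambda^{3+\alpha}<6(\lambda+1)^2 .\tag{9}$$

Below, $c$ and $C$ denote positive constants that may change from line to line.

### A. Two elementary lemmas

**Lemma 1.** *On $[0,1]$, let $z'''$ have the same sign as a function $\xi$ whose derivative is convex. Let $z(0)=z'(0)=z(1)=0$.*

*(i) If $z''(0),\xi(0),\xi'(0)\le0$, then $z\equiv0$ or $z'(1)>0$.*

*(ii) If $z''(0),\xi(0)\ge0$ and $z'(1)=0$, then $z$ is nonnegative and unimodal. If moreover $\xi'$ is strictly convex, then $z>0$ on $(0,1)$ and $z''(1)>0$.*

*Proof.* (i) Once $\xi'$ is positive, it stays positive. This property passes to any antiderivative with nonpositive initial value, hence to $\xi$, $z''$ and $z'$. If $z\not\equiv0$, then $z'$ is positive somewhere, so $z'(1)>0$.

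(ii) There are no points $s_1<s_2<s_3$ with $z''(s_1)<0<z''(s_2)$ and $z''(s_3)\le0$. Otherwise the mean value theorem would give the signs $-,+,-$ to $\xi$ and then to $\xi'$, contradicting convexity. So $z''$ is successively $\ge0$, $\le0$ and $>0$. If the last part is absent, then $z'\ge0$ and $z\equiv0$. Otherwise $z''(1)>0$, and $z'$ is first $\ge0$ and then $\le0$. Strict convexity prevents $z$ from being constant on an interval. ∎

**Lemma 2.** *Let $y>0$ be nondecreasing on $(0,x]$, with $|y'''|=|\nu|^b$ and $|\nu'''|\ge c_0y^{-\theta}$. Then $y(x)\ge cx^\sigma$. If $c_0=1$, then $y(x)^{-\theta}\le4^5x^{\alpha-1}$.*

*Proof.* If $|g'|\ge m$ on an interval of length $\ell$, then $|g|\ge m\ell/4$ on one of its outer quarters. Applying this three times to $\nu$ and three times to $y$ gives

$$y(x)\ge4^{-15}x^3\big(4^{-6}c_0\,x^3y(x)^{-\theta}\big)^b.$$

Now use (7) and $\theta(15+6b)<5$. ∎

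### B. Stock-outs and the critical time

Let $G(S)=\int_0^Sh$, and along an equilibrium put

$$W=Sv''-S'v'+S''v,\qquad E=S'v''-S''v'+\frac{|v|^{b+1}}{b+1}-G(S).$$

Since $S=S'=0$ on the support of $dM$, we have $W'=Sh(S)+|v|^{b+1}$ and $E'=0$. By interpolation $S'$, $S''$, $v'$ are bounded, so $W$ is bounded and $W'$ is integrable. The Lipschitz functions $S$ and $v$ therefore tend to zero, and by interpolation so do $S'$, $S''$, $v'$. Hence

$$E\equiv0,\qquad W(t)=-\int_t^\infty\big(Sh(S)+|v|^{b+1}\big).\tag{10}$$

Let $t_c=\sup\{t:S(t)>0\}$. At a zero of $S$ before $t_c$ we have $W=S''v<0$. Thus $S''>0>v$ there, and the zero is isolated.

*Infinitely many stock-outs.* Put $T_n=t_{n+1}-t_n$. Rescale each such interval and reverse time:

$$y(s)=T_n^{-\sigma}S(t_{n+1}-T_ns),\qquad \nu(s)=-T_n^{-2-\alpha}v(t_{n+1}-T_ns).$$

We call this pair a *cycle*. It satisfies

$$y'''=\Phi(\nu),\qquad \nu'''=f,\qquad y=y'=0\ \text{ at }s=0,1,\tag{11}$$

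where $c\le fy^\theta\le C$. Write

$$a=y''(0),\quad u=\nu(0),\quad w=\nu'(0),\quad A=y''(1),\quad U=\nu(1).$$

The numbers $a,u,A,U$ are positive, so $y''$ and $\nu$ both take the signs $+,-,+$. Convexity of $\nu'$ then gives $\nu'(1)>0$. Applied to the next cycle, this gives $w>0$. So $\nu'$ also takes the signs $+,-,+$, and $\nu''(0)<0<\nu''(1)$. Since $p-p^*=-T_n^\alpha\nu''$, the price jumps down between cycles.

By Lemma 1(ii), $y$ is unimodal. Lemma 2, applied from both ends, gives

$$y\ge c\min(s,1-s)^\sigma,\qquad f\le C\min(s,1-s)^{\alpha-1}.\tag{12}$$

Each of $\nu'',\nu',\nu,y'',y',y$ has a zero. By (12), the cycles therefore form a precompact family in $C^3\times C^2$. Integration by parts gives

$$AU-au=\int_0^1\big(yf+|\nu|^{b+1}\big)\ge c .\tag{13}$$

Consequently, for some $\rho<1$ and all cycles,

$$c\le A,U\le C,\qquad au\le\rho\,AU.\tag{14}$$

Now $|W(t_n)|=T_n^{\sigma+\alpha}AU$ and $|W(t_{n+1})|=T_n^{\sigma+\alpha}au$, so

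$$T_{n+j}\le C\rho^{\,j/(\sigma+\alpha)}\,T_n.\tag{15}$$

Thus $t_c$ is finite. So is $I(t_c)$, because the $n$th cycle contributes $O(T_n^\alpha)$ to it.

*Finitely many stock-outs.* Here $t_c<\infty$, since otherwise eventually $p'=h(S)\ge c$. Put $y(x)=S(t_c-x)$ and $\nu(x)=-v(t_c-x)$. Then $y,y',y'',\nu,\nu'$ vanish at $0$. We have $\nu''(0)\le0$ because $p$ cannot jump up, and $\nu''(0)\ge0$ because $y\ge0$. Therefore

$$\nu(x)=\tfrac12\int_0^x(x-s)^2h(y(s))\,ds,\qquad y(x)=\tfrac12\int_0^x(x-s)^2\nu(s)^b\,ds .\tag{16}$$

So $y$ increases, and there is no earlier stock-out at all. Lemma 2 and (16) give $cx^\sigma\le y\le Cx^\sigma$ near $0$.

For two such solutions, $\Delta=\sup_{(0,x_0]}|\log(\tilde y/y)|$ is finite. For small $x_0$, (4) and (16) give $\Delta\le\Delta/2$. The solutions agree near $0$, and then everywhere by uniqueness for the differential equation. The initial state thus lies on the single curve $(y,-y',y'')$, which is the exceptional curve in (b).

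### C. The renormalization map

In this subsection $h=S^{-\theta}$. At $s=0$, the condition $E=0$ says that for some $k>0$

$$u=(b+1)w/k,\qquad a=u^b/k.\tag{17}$$

**Lemma 3.** *Given $k>0$ and a positive integrable $f$, problem (11), (17) has exactly one solution $y=\mathcal T_kf$ with $w>0$. If $|\log(\tilde k/k)|\le\delta$ and $|\log(\tilde f/f)|\le\varepsilon$, then*

$$|\log(\tilde y/y)|\le b\varepsilon+(b+1)\delta .$$

*If also $\tilde k\ge k$, then $\tilde w\ge e^{-\varepsilon}w$.*

*Proof.* For $w\ge0$, (17) fixes $u$ and $a$. The value $y(1)$ increases strictly from $-\infty$ to $\infty$ with $\nu''(0)$. So $y(1)=0$ determines $\nu''(0)$ continuously. At $w=0$, Lemma 1(i) gives $y'(1)>0$.

The problem is invariant under $(f,\nu,y)\mapsto(cf,c\nu,c^by)$. The limit $w\to\infty$ is therefore equivalent to $w=1$, $f\to0$. There Lemma 1(i), applied to $-y$, gives $y'(1)<0$. Hence a solution exists. By Lemma 1(ii), it is comparable to $s^2(1-s)^2$.

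For the comparison, rescale the second solution with $c=e^\varepsilon$, so that $\tilde f\ge f$. Lemma 1(i) for $\tilde y-y$ shows that at least one of $\tilde a\ge a$, $\tilde u\ge u$, $\tilde w\ge w$ holds. By (17), each of these implies $L\tilde a\ge a$ and $L\tilde u^b\ge u^b$, where $L=e^{(b+1)\delta}$. If $\tilde k\ge k$, each also implies $\tilde w\ge w$.

Lemma 1(ii), with $z=L\tilde y-y$ and $\xi=L^{1/b}\tilde\nu-\nu$, gives $L\tilde y\ge y$. Undoing the rescaling and exchanging the two solutions proves the estimate. The case $\delta=\varepsilon=0$ gives uniqueness. ∎

Consider the continuous functions comparable to $s^2(1-s)^2$, with Thompson's complete metric $\sup|\log(\tilde y/y)|$ [14]. On this space, $y\mapsto\mathcal T_k(y^{-\theta})$ contracts by the factor $b\theta$. So there is exactly one cycle $y_k$ for each $k$. It has $A>0$ by Lemma 1 and $U>0$ by (13), and (12)–(14) hold uniformly in $k$. Lemma 3 also gives

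$$|\log(y_{\tilde k}/y_k)|\le\frac{b+1}{1-b\theta}\,|\log(\tilde k/k)|.\tag{18}$$

Attach to the two ends of a cycle the scale-invariant numbers

$$Z_0=(\sigma-2)\log u-(2+\alpha)\log a,\qquad Z_1=(\sigma-2)\log U-(2+\alpha)\log A .$$

By (17), $Z_0=\log w+(1+\alpha)\log k+\log(b+1)$. Suppose $\log k$ increases by $\delta$. Since $\theta(b+1)<1-b\theta$, (18) shows that $\log f$ changes by at most $\delta$. By Lemma 3, $Z_0$ then increases by at least $\alpha\delta$. As $Z_0$ is continuous by (18), it is an increasing bijection from $(0,\infty)$ to $\mathbb R$.

We define the RG map $R=Z_1\circ Z_0^{-1}$. To see that it contracts, put

$$X=\int_0^1|\nu|^{b+1},\quad \Gamma=\int_0^1G(y),\quad \Omega=AU-au,\quad J=\int_0^1\big[K(y''')+G(y)\big]=\frac{bX}{b+1}+\Gamma.$$

Equation (13) and the integral of $E=0$ over the cycle give

$$X+(1-\theta)\Gamma=\Omega,\qquad \Big(2+\frac1{b+1}\Big)X-\Gamma=2\Omega .$$

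Solving,

$$\Omega=(1+b\theta)(\sigma+\alpha)\,\Gamma,\qquad J=\frac{\sigma-2}{\sigma+\alpha}\,\Omega.\tag{19}$$

By (18), $a$, $A$ and $\Gamma$ are locally Lipschitz in $k$. By (17) and (19), so are $u$, $U$ and $J$. Convexity of $K$ and integration by parts give

$$\tilde J-J\ge U(\tilde A-A)-u(\tilde a-a)+\int_0^1\big[G(\tilde y)-G(y)-h(y)(\tilde y-y)\big].$$

The integral is $O((\tilde k-k)^2)$ by (18). Letting $\tilde k\to k$ from both sides yields $dJ=U\,dA-u\,da$ almost everywhere. Comparing with the derivative of (19), we obtain

$$AU\,dZ_1=au\,dZ_0.\tag{20}$$

By (14), $R$ has Lipschitz constant at most $\rho<1$ and bounded range. Let $\zeta_*$ be its fixed point.

Along an equilibrium, put $\zeta_n=(\sigma-2)\log|v(t_n)|-(2+\alpha)\log S''(t_n)$. Then $\zeta_n=R(\zeta_{n+1})$, so

$$|\zeta_n-\zeta_*|\le\rho^{\,j}|\zeta_{n+j}-\zeta_*|\to0\qquad(j\to\infty).$$

All cycles therefore equal one *fixed cycle*. Continuity of $S''$, $v$ and $v'$ gives $T_n/T_{n+1}=\lambda$, where

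$$A=\lambda^{\sigma-2}a,\qquad U=\lambda^{2+\alpha}u,\qquad \nu'(1)=\lambda^{1+\alpha}w.\tag{21}$$

Here $\lambda>1$ by (14).

Thus $S(t_c-x/\lambda)=\lambda^{-\sigma}S(t_c-x)$ for $x<x_1$, and likewise for $p-p^*$ with exponent $\alpha$. Integrating (6) gives (1) and defines $P$. For $\theta>0$, the slope of $F$ on $(0,x_1]$ diverges exactly at the points $x_n$, so the period $\log\lambda$ is least. For $\theta=0$, $F=\kappa x$. This proves (c).

### D. Universality

For general $h$, we have $fy^\theta\to1$ uniformly on the $n$th cycle as $n\to\infty$. The ratios $T_n/T_{n+1}$ are bounded below by (15). They are also bounded above. Otherwise $a,u,w\to0$ along a subsequence, and a limiting cycle, nonzero by (12), would contradict Lemma 1(i).

From any sequence of indices $n$, a diagonal extraction makes the cycles $n,n+1,\dots$ and their length ratios converge. The limits form a matching sequence of cycles for the pure power law, and they satisfy (17). By Section IV C, all of them equal the fixed cycle and all ratios equal $\lambda$. The whole sequence therefore converges. The bound (15) allows us to sum over later cycles, which gives (8) and proves (b).

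### E. Existence

Among paths $S\ge0$ with the given initial state, minimize

$$\mathcal H[S]=\int_0^\infty\big[K(S''')+G(S)\big]\,dt.\tag{22}$$

A minimizer exists by weak compactness in $L^{1+1/b}$ and Fatou's lemma. It tends to zero, because on distant unit intervals it is uniformly close to a quadratic polynomial and small in measure.

Let $t_c\le\infty$ now be the first time at which $S=S'=S''=0$. Minimality gives $S=0$ afterwards. Earlier zeros have $S''>0$, and $h(S)$ is integrable near them since $2\theta<1$. Additive variations give (3) and (5) on $(0,t_c)$, with $v=K'(S''')$.

Next use the variation $S(1+\varepsilon\varphi)$, where $\varphi=0$ near $0$ and $\varphi=1$ on a neighbourhood of $[t,\infty)$. It gives the formula for $W(t)$ in (10). If there are infinitely many zeros, then (12)–(15) apply, since they did not use $E=0$. Hence $t_c<\infty$, $h(S)$ is integrable, and $v,v',v''\to0$ at $t_c$. The minimizer is then an equilibrium.

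If there are finitely many zeros, then $t_c<\infty$, since otherwise $v'''\ge c$ would force $S\to\infty$. Define $y(x)$ and $\nu(x)$ as before (16). By Rolle's theorem $y$ is monotone near $0$, and by Lemma 2, $\nu$ is $C^2$ up to $0$. It remains to exclude $\nu\sim c_1x^j$ with $j\in\{0,1,2\}$ and $c_1\ne0$. Positivity of $y$ forces $c_1>0$.

Take a smooth, compactly supported $\varphi\ge0$ with $\varphi(0)>0$, $\varphi'(0)<0$ and $\varphi''(0)>0$. Then $\int_0^\infty x^j\varphi'''<0$. Add $\varepsilon\delta^{3+bj}\varphi(x/\delta)$ to $y$, with $\varepsilon>0$ small and fixed, and let $\delta\to0$.

The $K$ term decreases by at least $c\,\delta^{1+(b+1)j}$. The $G$ term increases by $O(\delta^{1+(3+bj)(1-\theta)})$, which is of smaller order because $3-j>\theta(3+bj)$. This contradicts minimality. So $v,v',v''$ vanish at $t_c$, and (a) follows.

### F. The range of the log-frequency

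Fix $\alpha$, and put $\theta=(1-\alpha)/\sigma$. The bounds (12)–(14) are locally uniform in $b$. The compactness argument of Section IV D and uniqueness of the fixed cycle then show that $\lambda$ is continuous in $b$. It suffices to study $b=1$ and $b\to\infty$.

*Quadratic costs.* Here $y^{(6)}=f$. Put $m_j=\int_0^1f\,s^j(1-s)^{5-j}ds$. Integration by parts gives

$$m_1=36a+8u+w,\qquad m_2=6A-18a-2u,\qquad m_3=2U-18A+6a.$$

Let $r_1=m_2/m_1$, $r_2=m_3/m_2$ and $\Lambda=\lambda^{3+\alpha}$. By (17) and (21),

$$\Lambda=\frac{9+k}{3}+r_1\frac{k^2+16k+72}{12},\qquad \frac k\lambda=9+3r_2-\frac{3+r_2(9+k)}{\Lambda}.\tag{23}$$

Two monotonicity properties control $r_1$ and $r_2$. First, $y/[s^2(1-s)^2]$ is the divided difference $y[0,0,1,1,s]$. It is convex because $y^{(6)}>0$, and its initial slope is $a+u/6>0$. So it increases.

Second, Taylor's formula gives

$$\frac{d(y/s^5)}{d(1/s)}=\frac{3a}{2s^2}+\frac u{3s}+\frac w{24}-\frac1{24}\int_0^s\tau\Big(1-\frac\tau s\Big)^4f(\tau)\,d\tau .$$

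The right side decreases with $s$. Thus $y/s^5$ is convex in $1/s$ and vanishes at $s=1$, so $y/[s^4(1-s)]$ decreases with $s$.

Each $r_j$ is a weighted mean of the increasing function $s/(1-s)$. Chebyshev's integral inequality compares these means with those of beta weights, giving

$$\frac{6(1+\alpha)}{19+5\alpha}=\frac{2-4\theta}{4-\theta}\le r_1\le\frac12,\qquad \frac{11}{14}\le\frac{3-4\theta}{3-\theta}\le r_2\le1 .$$

Substitution in (23) yields

$$\frac{(k+12)^2}{38}\le\frac{r_1(k+12)^2}{12}\le\Lambda\le\frac{(k+12)^2}{24},\qquad 11.35-\frac{38}{k+12}<\frac k\lambda<12 .$$

Since $\lambda>1$ and $\Lambda\le\lambda^4$, we get successively $k>8$, $\lambda>1.8$, $k>17$ and $k>10\lambda$. This proves (9).

The upper bound in (9) gives $\lambda<7.7$. For the lower bound, note that $\lambda^{3+\alpha}/(5\lambda+6)^2$ increases with $\lambda$. At $\lambda=2.85$ it is convex in $\alpha$, and it lies below the concave function $2(1+\alpha)/(19+5\alpha)$ at both $\alpha=0$ and $\alpha=1$. Hence $\lambda>2.85$, and $3<\omega<6$.

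For $\alpha=1$ we have $r_1=1/2$ and $r_2=1$. Then (23) gives $\lambda+\lambda^{-1}=1+\sqrt6$, which recovers the ratio $\lambda\approx3.13$ of Robbins's problem.

*Large elasticity.* By Lemma 2, the bound on $f$ in (12) is uniform in $b$. Along a subsequence $b\to\infty$, the fixed cycles satisfy $\nu\to\bar\nu$ in $C^2$, and $\lambda\to\bar\lambda\in[1,\infty]$. Put $H=\max|\bar\nu|$ and $\gamma=\lim b\theta$. Since $y\le\max|\nu|^b$, we have $H>0$ and $\bar\nu'''\ge H^{-\gamma}$.

The function $\nu$ rises to a local maximum at some $s_0$, has two zeros $s_1<s_2$, and finally rises to $U$. We may assume that these points converge. For every quadratic polynomial $g$,

$$\int_0^1\Phi(\nu)\,g=A\,g(1)-a\,g(0).$$

We make three choices of $g$ and take $b$th roots.

1. The choice $g=s(1-s)$ shows that $\max\bar\nu=-\min\bar\nu=H$.
2. The choice $g=s(s-s_1)$ gives $U^b\ge\int_{s_1}^{s_2}|\nu|^bg$. Hence $U\to H$.
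3. The choice $g=(1-s)(s_2-s)$ gives $\nu(s_0)^b+a\ge\int_{s_1}^{s_2}|\nu|^bg$. Since $y''(s_2)<0$, we have $A\le U^b$, and (21) gives $a\le u^b\le\nu(s_0)^b$. Hence $\nu(s_0)\to H$.

Thus $\nu>H-\varepsilon$ on short fixed intervals next to $\bar s_0=\lim s_0$ and next to $1$. By the argument of Lemma 2, each interval contains a point where $y\ge c_\varepsilon(H-\varepsilon)^b$. Unimodality then gives $y^{1/b}\to H$ on $(\bar s_0,1)$, so $\bar\nu'''=H^{-\gamma}$ there.

On $[\bar s_0,1]$, therefore, $\psi=\bar\nu/H$ is the Chebyshev cubic $4z^3-3z$, in an affine variable $z$ running from $-1/2$ to $1$. Let $s=0$ correspond to $z=-\frac12-\ell$. By (21), at this point

$$\psi=\bar\lambda^{-2-\alpha},\qquad \psi_z=9\bar\lambda^{-1-\alpha}.$$

The difference between $\psi$ and the cubic has nonnegative third derivative, and it vanishes with two derivatives at $z=-1/2$. Its first derivative is thus convex and nonnegative on $[-\frac12-\ell,-\frac12]$. Bounding that derivative by its chord gives, at $s=0$,

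$$12\ell(1+\ell)\le\psi_z,\qquad \psi\ge1-\tfrac12\ell\,\psi_z+2\ell^3 .$$

Suppose $\bar\lambda^{1+\alpha}\ge2$. Then $\psi_z\le4.5$, so $\ell<0.3$ and $\psi>0.37$. But also $\psi\le2^{-3/2}<0.36$, a contradiction. For all large $b$ we conclude that

$$\omega>2\pi(1+\alpha)/\log2>9(1+\alpha).$$

The intermediate value theorem completes the proof of (d). ∎

## V. Discussion

The oscillations have a simple economic origin. Stocks are costly, so the market runs them down. Investment responds slowly, so the effort that prevents a shortage at one stock-out creates a smaller surplus after it. At each stock-out $S=S'=0$, and the only state variable left is $S''$, which merely sets a scale. Equation (20) shows that expectations cannot select any other pattern. The functional (22) plays the role of the underlying Hamiltonian whose absence was noted in [4].

The hazard rate (4) does not oscillate as a function of the state. Along the equilibrium it nevertheless acquires the log-periodic scaling postulated in [5]. Its integral is finite, so the bubble has a positive probability of ending without a crash.

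For the 1987 crash, the fits reported in [3] are $(\alpha,\omega)=(0.33,7.4)$ and $(0.68,8.9)$. Both pairs are realized by the index in our model, and both require $b\ne1$. The pair $(1,6.47)$ of [4] is realized by the commodity price. For 1929, [3] reports $(0.63,5.0)$. At that exponent and with quadratic costs, (9) gives $3.2<\lambda<4$, hence $4.5<\omega<5.5$, with no adjustable parameter. These are comparisons with published fits and do not test the mechanism empirically.

The model has no discounting, no noise in the real variables and no instantaneous response of demand to price. Such effects may cut off the cascade at short times. We have proved uniqueness of the scaling law, but not uniqueness of the equilibrium before its first stock-out. We have not derived the crossover far from $t_c$ that is described by $\Delta t$ and $\Delta\omega$ in [3,4].

## VI. Conclusions

A competitive market with nonnegative stocks and costly adjustment of investment generates discrete scale invariance by itself. The RG equation holds exactly for power-law hazard rates, and asymptotically for all hazard rates satisfying (4). The exponent is given by (7) and covers the whole interval $0<\alpha\le1$. The log-frequency is fixed by the same two elasticities, and its range includes the values quoted above for the 1987 crash.
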